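\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\title[Automorphic measures and flat critical points]{Automorphic measures with negative exponents for circle maps with flat critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
N.~Goncharuk and M.~Yampolsky \cite{GY24} proved that a $C^3$ circle homeomorphism with irrational rotation number and finitely many non-flat critical points has a unique $s$-measure for every $s<0$. We prove this for two classes of $C^1$ maps. The first consists of all homeomorphisms that satisfy the cross-ratio inequality; it contains the multicritical maps and allows infinitely many critical points. The second consists of maps with one critical point, which may be flat or asymmetric, or with one flat interval, subject only to a weak form of negative Schwarzian derivative. Uniqueness fails if two such points are allowed, and without the Schwarzian condition it fails even for minimal $C^\infty$ homeomorphisms with one critical point. We apply the results to irrational Arnold tongues.
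\end{abstract}
\maketitle

\section{Introduction}

By a \emph{monotone circle map} we mean a $C^1$ map $f\colon\bbR/\bbZ\to\bbR/\bbZ$ of degree one with $f'\ge0$. Its rotation number is
$$\rho(f)=\lim_{n\to\infty}\frac{F^n(x)}{n}\mod 1,$$
where $F$ is a lift of $f$. We write $Df^k$ for $(f^k)'$.

If $f$ is a diffeomorphism, a probability measure $\mu$ is called automorphic with exponent $s$, or an $s$-measure, when $\mu(f(E))=\int_E(f')^s\,d\mu$ for all Borel sets $E$. R.~Douady and J.-C.~Yoccoz \cite{DY} proved that for irrational $\rho(f)$ these measures exist, that they are unique if $f$ is $C^2$, and that uniqueness may fail if $f$ is only $C^1$.

A \emph{multicritical} circle map is a $C^3$ homeomorphism with finitely many critical points, near each of which $f=f(c)+\psi|\psi|^{d-1}$ with $d>1$ and a $C^3$ diffeomorphism $\psi$. For these maps, existence and uniqueness were proved by E.~de~Faria, P.~Guarino and B.~Nussenzveig \cite{FGN} when $s>0$, and by N.~Goncharuk and M.~Yampolsky \cite{GY24} when $s<0$. The case of $s=-1$ and one cubic critical point had been treated in \cite{GY23}. The proofs in \cite{FGN,GY24} rest on real a priori bounds, and so on the power-law form of the critical points.

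We use the definition of \cite{GY24}, which makes sense for every monotone circle map.

\begin{definition}
Let $s<0$. For a function $\phi$ on the circle, put $L\phi(y)=\phi(x)f'(x)^{-s}$, where $x\in f^{-1}(y)$. A Borel probability measure $\mu$ is an \emph{$s$-measure} if
\begin{equation}\label{eq-def}
\int\phi\,d\mu=\int L\phi\,d\mu\qquad\text{for all continuous }\phi.
\end{equation}
\end{definition}
If $f^{-1}(y)$ is not a point, then $f'$ vanishes on it. Thus $L\phi$ is well defined, and it is continuous when $\phi$ is.

Our main theorem requires no normal form at the critical points.

\begin{theorem}\label{th-main}
Let $f$ be a monotone circle map with irrational rotation number. Assume one of the following.
\begin{itemize}
\item[(A)] The map $f$ is a homeomorphism and satisfies the cross-ratio inequality (Definition~\ref{def-cri}).
\item[(B)] The set $\{f'=0\}$ is a single point or a single arc, and on its complement $f'=e^{b}u^{-2}$, where $b$ has bounded variation and $u>0$ is convex.
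\end{itemize}
Then for every $s<0$ the map $f$ has exactly one $s$-measure.
\end{theorem}

\begin{remark}
By Lemma~\ref{lem-potential}, condition (A) holds for every $C^1$ homeomorphism with
$$f'(x)=e^{b(x)}\prod_i|\sin\pi(x-c_i)|^{d_i-1},\qquad \Var b<\infty,\quad d_i>1,\quad\sum_i(d_i-1)<\infty .$$
The product may be empty, finite or infinite. Every multicritical map has this form, so Theorem~\ref{th-main} contains the main theorem of \cite{GY24}.

The convexity in (B) goes back to Yoccoz \cite{Yo}. A map whose critical set is one point or one arc satisfies (B) if it is $C^3$ off that set and its Schwarzian derivative is non-positive near it. This covers flat points such as $f(c\pm x)=f(c)\pm\exp(-x^{-a})$, points with different orders on the two sides, and maps with a flat interval. In contrast with the multicritical case, the $s$-measure in (B) can be purely atomic; see \S~\ref{sec-two}.
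\end{remark}

It is natural to hope that uniqueness holds for all smooth circle homeomorphisms with irrational rotation number. This is false, and neither hypothesis in (B) can be dropped.

\begin{theorem}\label{th-examples}
For Lebesgue almost every $\alpha$, there are circle homeomorphisms with rotation number $\alpha$ of each of the following kinds.
\begin{enumerate}
\item The map $f$ is $C^\infty$, is topologically conjugate to a rotation, and has exactly one critical point. For every $s<0$ it has infinitely many mutually singular $s$-measures.
\item The map $f$ is $C^1$, has exactly two critical points, and $(f')^{-1/2}$ is convex on both arcs between them. For every $s<0$ it has two mutually singular $s$-measures.
\end{enumerate}
\end{theorem}

The first statement holds in particular for all $\alpha$ of bounded type. We do not know whether the second example can be made $C^\infty$. For $s=1$, a related obstruction was found in \cite[Theorem C]{FGN}. It comes from the wandering intervals of Hall's examples \cite{Hall}, whereas the map in (1) has no wandering intervals.

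The exponent $s=-1$ describes the tangent space to the set of maps with a given irrational rotation number \cite{DY,GY23,GY24}. In \S~\ref{sec-tongues} we show that uniqueness of the $(-1)$-measure alone makes this set Fr\'echet differentiable in the $C^1$ norm. Hence irrational Arnold tongues are $C^1$-smooth up to homeomorphisms of type (A) or (B).

As in \cite{FGN,GY24}, our proof of uniqueness compares the quantities $\mu(I)|I|^{-s}$ for different intervals $I$. We use neither real bounds nor the absence of wandering intervals, and we do not compare all the intervals of a dynamical partition. For $s<0$ it turns out to be enough to control the intervals that are locally shortest among those of a given invariant measure. These have Koebe space automatically, as in the classical shortest interval argument \cite{Sw,MS}.

\section{Cross-ratios and distortion}

For an increasing $C^1$ function $g$, let $g[x,y]=(g(y)-g(x))/(y-x)$ and $g[x,x]=g'(x)$. For circle maps we use lifts. Given $\mathbf x=(x_1\le x_2\le x_3\le x_4)$, set
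$$
\mathcal A(g,\mathbf x)=\frac{g[x_1,x_2]\,g[x_3,x_4]}{g[x_1,x_3]\,g[x_2,x_4]},\qquad
\mathcal B(g,\mathbf x)=\frac{g[x_1,x_2]\,g[x_3,x_4]}{g[x_2,x_3]\,g[x_1,x_4]}.
$$
Both quantities are multiplicative under composition. Maps with non-positive Schwarzian derivative expand cross-ratios \cite[Sec.~IV.1]{MS}. In our notation,
\begin{equation}\label{eq-convex}
\mathcal A(g,\mathbf x)\le1\ \text{ and }\ \mathcal B(g,\mathbf x)\le 1\quad\text{if $(g')^{-1/2}$ is convex on }(x_1,x_4).
\end{equation}
The non-smooth case follows by smoothing the convex function.

The following property was introduced by \'Swi\k{a}tek \cite{Sw}.

\begin{definition}\label{def-cri}
A circle homeomorphism $f$ satisfies the \emph{cross-ratio inequality} if there is $C\ge1$ such that $\prod_i\mathcal A(f,\mathbf x^i)\le C$ for every finite family of quadruples $x^i_1<x^i_2<x^i_3<x^i_4<x_1^i+1$ whose arcs $(x_1^i,x_4^i)$ are pairwise disjoint on the circle.
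\end{definition}

A family of sets has \emph{multiplicity} at most $m$ if no point lies in more than $m$ of them. A finite family of open arcs of multiplicity at most $m$ splits into $2m$ families of disjoint arcs: remove the arcs through one point, and color the others greedily from left to right. So for such a family the product above is at most $C^{2m}$. By continuity we may also allow $x_1^i=x_2^i$ or $x_3^i=x_4^i$.

\begin{lemma}\label{lem-potential}
Let $f$ be a $C^1$ circle homeomorphism such that
$$\log f'(x)=b(x)+\int\log|\sin\pi(x-c)|\,d\sigma(c),$$
where $b$ has bounded variation and $\sigma$ is a finite positive measure on the circle. Then $f$ satisfies the cross-ratio inequality.
\end{lemma}
\begin{proof}
Put $S_c(x)=|\sin\pi(x-c)|$ and $M_I(c)=\sup_IS_c$. Since $S_c(x)$ is comparable to $\dist(x,c)$, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq-log}
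\frac1{|I|}\int_I\log\frac{M_I(c)}{S_c(x)}\,dx\le C_0\qquad\text{for all arcs $I$ and all }c.
\end{equation}
Fix $\mathbf x$ and let $T=(x_1,x_4)$. On $T$ write $f'=e^bw\gamma$, where
$$\log w=\int_{c\notin T}\log S_c\,d\sigma(c),\qquad \log\gamma=\int_{c\in T}\log S_c\,d\sigma(c).$$
The function $\log w$ is concave on $T$, so $w^{-1/2}$ is convex. Hence a primitive $G$ of $w$ has $\mathcal A(G,\mathbf x)\le1$.

For an interval $I\subset T$ we have $f[I]=e^{b_I}G[I]\,\gamma_I$, where $\inf_Tb\le b_I\le\sup_Tb$ and $\gamma_I$ is the mean of $\gamma$ over $I$ with respect to $w\,dx$. By Jensen's inequality and \eqref{eq-log}, $\sup_Iw\le C_1G[I]$ with $C_1=e^{C_0\|\sigma\|}$. So this mean is taken with respect to a probability density bounded by $C_1/|I|$. A second use of Jensen's inequality and \eqref{eq-log} gives
$$e^{-C_0C_1\sigma(T)}\,\Gamma_I\le\gamma_I\le\Gamma_I,\qquad\text{where }\log\Gamma_I=\int_T\log M_I(c)\,d\sigma(c).$$
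As $\Gamma_I$ increases with $I$, we obtain $\log\mathcal A(f,\mathbf x)\le2\Var_Tb+2C_0C_1\sigma(T)$. It remains to sum over disjoint arcs $T$.
\end{proof}

For maps of type (B) we need the following standard forms of the Schwarz lemma and the Koebe principle. We include the proof because of the low regularity.

\begin{lemma}[{\bf Distortion estimates}]\label{lem-dis}
Let $f$ satisfy {\rm(B)} and let $T$ be an open arc. Suppose that the arcs $f^j(T)$, $0\le j<k$, contain no critical points and have multiplicity at most $m$. Put $U=f^k(T)$ and $K=e^{2m\Var b}$. Then for $y,z\in T$,
\begin{align}
Df^k(y)\,\dist(y,\partial T)&\ge\frac1{2K}\dist(f^k(y),\partial U),\label{eq-schwarz}\\
\frac{Df^k(z)}{Df^k(y)}&\le\left(\frac{K|U|}{\dist(f^k(y),\partial U)}\right)^2.\label{eq-koebe}
\end{align}
\end{lemma}
\begin{proof}
Apply \eqref{eq-convex} to a primitive of $u^{-2}$. It shows that $\mathcal A(f,\cdot)$ and $\mathcal B(f,\cdot)$ are at most $\exp(2\Var_{f^j(T)}b)$ on $f^j(T)$. So for $g=f^k$ both are at most $K$ on $T=(a,d)$, and by continuity we may use the endpoints $a,d$.

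The inequality $\mathcal B(g,(a,y,y,d))\le K$ reads
$$g'(y)\frac{(y-a)(d-y)}{d-a}\ge\frac1K\,\frac{(g(y)-g(a))(g(d)-g(y))}{g(d)-g(a)},$$
which implies \eqref{eq-schwarz}. For \eqref{eq-koebe} we may assume by symmetry that $y<z$. Multiplying the inequalities $\mathcal A(g,(a,y,z,z))\le K$ and $\mathcal B(g,(a,y,y,z))\le K$, we get
$$\frac{g'(z)}{g'(y)}\le K^2\left(\frac{g[a,z]}{g[a,y]}\right)^2\le K^2\left(\frac{g(z)-g(a)}{g(y)-g(a)}\right)^2.\qedhere$$
\end{proof}

\section{Existence of automorphic measures}

From now on $t=-s>0$. For an irrational $\alpha$, let $p_n/q_n$ be its convergents and $\theta_n=|q_n\alpha-p_n|$. A monotone circle map with rotation number $\alpha$ is semiconjugate to the rotation $R(x)=x+\alpha$ by a continuous monotone map of degree one. This map is the distribution function of an atomless invariant probability measure, which we denote by $\nu$.

As in \cite{FGN}, we obtain $s$-measures from weighted pieces of orbits. A suitable choice of the initial point makes all estimates unnecessary.

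\begin{theorem}\label{th-exist}
A monotone circle map with irrational rotation number has an $s$-measure for every $s<0$.
\end{theorem}
\begin{proof}
Let $F$ be the lift with translation number $\alpha$. The function $F^{q_n}-\id-p_n$ has no zeros, and its $\nu$-integral is $\pm\theta_n$. At a point $x_n$ where its absolute value is minimal, $Df^{q_n}(x_n)=1$ and $\dist(x_n,f^{q_n}(x_n))\le\theta_n$. The measure
$$\mu_n=\sum_{k=0}^{q_n-1}Df^k(x_n)^s\,\delta_{f^k(x_n)}$$
has finite mass at least $1$. For continuous $\phi$, a telescoping sum gives
$$\int(L\phi-\phi)\,d\mu_n=L\phi(x_n)-L\phi(f^{q_n}(x_n))\to0 .$$
So any weak limit point of the normalized measures $\mu_n$ is an $s$-measure.
\end{proof}

\section{Uniqueness of automorphic measures}

We will construct a probability measure $\lambda$ and a constant $c>0$ such that $\mu\ge c\lambda$ for every $s$-measure $\mu$. Uniqueness follows easily from this. In this section, constants depend only on $f$ and $s$.

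Both sides of \eqref{eq-def} are integrals of $\phi$ against finite measures, so \eqref{eq-def} holds for bounded Borel functions. Iterating, we get for such a function $\phi$ and a Borel set $E$
\begin{equation}\label{eq-iter}
\int_E\phi\,d\mu=\int_{f^k(E)}\bigl(\phi\cdot(Df^k)^t\bigr)\circ f^{-k}\,d\mu,\qquad\text{and so}\qquad \mu(E)\le\sup_E(Df^k)^t\cdot\mu(f^k(E)).
\end{equation}

\subsection{The local scale}
Fix $n$ so large that $\theta=\theta_n<1/100$, and let $q=q_{n+1}$. Any $q$ consecutive points of an orbit of $R$ cut the circle into arcs of lengths $\theta_n$ and $\theta_n+\theta_{n+1}$. Hence, for any $q$ consecutive points of an orbit of $f$ and any arc $I$:
\begin{itemize}
\item[(O1)] if $\nu(I)\ge2\theta$, then at least one of the points lies in $I$;
\item[(O2)] if $\nu(I)\le M\theta$, then at most $M+1$ of the points lie in $I$.
\end{itemize}

Let $B(x,r)$ denote an open ball in the circle. Define
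$$r(x)=\max\{r\mid\nu(B(x,r))\le2\theta\},\qquad B_a(x)=B(x,a\,r(x)).$$
The function $r$ is positive and $1$-Lipschitz. We have $\nu(B_1(x))=2\theta$, and $\nu(B_a(x))>2\theta$ for $a>1$. If an arc $W$ has $\nu(W)>2\theta$, then $r<|W|$ on $W$.

\begin{definition}
A point $x$ is \emph{regular} if $\nu(B_3(x))\le48\theta$.
\end{definition}
For a regular point, $B_3(x)$ is a proper arc, since $48\theta<1$.

\begin{lemma}\label{lem-select}
There are regular points $x_1,\dots,x_N$ such that the balls $B_4(x_i)$ are disjoint, $r(x_1)=\min r$, and for every probability measure $\mu$,
\begin{equation}\label{eq-select}
\sup_y\, r(y)^t\mu(B_{1/2}(y))\ge\frac cZ,\qquad\text{where } Z=\sum_{i=1}^Nr(x_i)^{-t}.
\end{equation}
\end{lemma}
\begin{proof}
Let $x_i$ minimize $r$ on the compact set of those $z$ for which $B_4(z)$ is disjoint from $B_4(x_1),\dots,B_4(x_{i-1})$. Since $\min r>0$, this set is empty after finitely many steps. Given any $z$, take the first $j$ such that $B_4(z)$ meets $B_4(x_j)$. Then $z$ was a candidate at step $j$, so
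\begin{equation}\label{eq-greedy}
r(x_j)\le r(z),\qquad\dist(z,x_j)<8r(z).
\end{equation}

Suppose that $z\in B_3(x_i)$ and $r(z)<r(x_i)/8$. Then \eqref{eq-greedy} gives $j\ne i$ and $x_j\in B_4(x_i)$, which is impossible. Thus $r\ge r(x_i)/8$ on $B_3(x_i)$. Up to a finite set, this ball is therefore covered by $24$ balls of $\nu$-measure $2\theta$. So $x_i$ is regular.

By \eqref{eq-greedy} again,
$$\int r(z)^{-1-t}dz\le\sum_j\int\max\Bigl(r(x_j),\tfrac18\dist(z,x_j)\Bigr)^{-1-t}dz\le16\Bigl(1+\frac1t\Bigr)Z .$$
If $y\in B_{1/3}(z)$, then $z\in B_{1/2}(y)$ and $r(y)\le\frac43r(z)$. So Fubini's theorem yields
$$\frac12\le\int\frac{\mu(B_{1/2}(y))}{r(y)}\,dy\le\sup_y\,r(y)^t\mu(B_{1/2}(y))\cdot\int r(z)^{-1-t}dz .$$
The last two inequalities give \eqref{eq-select}.
\end{proof}

The main estimate says that the supremum in \eqref{eq-select} is attained, up to a constant, near every regular point.

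\begin{theorem}\label{th-mass}
Let $f$ satisfy {\rm(A)} or {\rm(B)}. There is a constant $C$, independent of $n$, such that for every $s$-measure $\mu$, every regular point $x$ and every point $y$,
$$r(y)^t\mu(B_{1/2}(y))\le C\,r(x)^t\mu(B_3(x)).$$
\end{theorem}

\subsection{Proof of Theorem \ref{th-mass} under (A)}
Let $z\in B_{1/2}(y)$, and let $k=k(z)\ge0$ be the first time at which $f^k(z)\in B_1(x)$. By (O1), $k<q$. Put $g=f^k$ and
$$g^{-1}(B_2(x))=(a',a),\qquad T=g^{-1}(B_3(x))=(d',d).$$
Since $\nu((a',a))>2\theta$, one of $a-z$ and $z-a'$ exceeds $r(z)$. By symmetry assume that $a-z>r(z)$. By (O2), the arcs $f^j(T)$, $0\le j<k$, have multiplicity at most $49$. So the cross-ratio inequality, applied to the images of the quadruple $(z,z,a,d)$, gives
$$g'(z)\le C\,g[z,a]\,\frac{g[z,d]}{g[a,d]}\le C\cdot\frac{3r(x)}{r(z)}\cdot4\le 24C\,\frac{r(x)}{r(y)}.$$

Let $E_k=\{z\in B_{1/2}(y)\mid k(z)=k\}$. By \eqref{eq-iter}, $r(y)^t\mu(E_k)\le (24C)^t\,r(x)^t\mu(f^k(E_k))$. The sets $f^k(E_k)$ lie in $B_1(x)$. They have multiplicity at most $3$, by (O2) applied to $B_{1/2}(y)$. Summing over $k$ completes the proof. \qed

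\subsection{Proof of Theorem \ref{th-mass} under (B)}
Let $v$ be the critical value of $f$. Every other point has exactly one preimage. We first show that a definite neighborhood of $v$ can be carried close to any regular point with controlled derivative.

\begin{lemma}\label{lem-forward}
There are constants $C_0\ge1$ and $\delta\in(0,1)$ with the following property. For every regular point $x$ there is $k\ge0$ such that
$$f^k(B_\delta(v))\subset B_3(x)\qquad\text{and}\qquad Df^k\le C_0\,\frac{r(x)}{r(v)}\ \text{ on }B_\delta(v).$$
\end{lemma}
\begin{proof}
At most $49$ of the points $v_j=f^j(v)$, $0\le j<q$, lie in $B_3(x)$. Divide $[1,3)$ into $50$ equal half-open intervals. One of them, say $[a-\eta,a+\eta)$ with $\eta=1/50$, contains none of the numbers $\dist(v_j,x)/r(x)$. By (O1) there is a first $k<q$ with $v_k\in U=B_{a+\eta}(x)$. By the choice of $a$, we have $v_k\in B_{a-\eta}(x)$.

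The arc $U$ contains none of the critical values $v_0,\dots,v_{k-1}$ of $f^k$. So Lemma~\ref{lem-dis} applies to $T=f^{-k}(U)$, with $m=49$. By \eqref{eq-koebe}, the distortion of $f^k$ on $W=f^{-k}(B_a(x))$ is bounded by a constant. Now $v\in W$ and $\nu(W)=\nu(B_a(x))>2\theta$, so $|W|>r(v)$. Therefore $Df^k\le C_0\,r(x)/r(v)$ on $W$.

Each component of $W\setminus\{v\}$ has an image of length at least $\eta\,r(x)$. Hence $W\supset B_\delta(v)$ for $\delta=\eta/C_0$.
\end{proof}

Put $V=B_\delta(v)$. The next lemma controls backward orbits until they enter $V$.

\begin{lemma}\label{lem-backward}
There is a constant $c>0$ with the following property. Let $k<q$, and suppose that $f(z_{j+1})=z_j$ and $z_j\notin V$ for $0\le j<k$. Then $Df^k(z_k)\,r(z_k)\ge c\,r(z_0)$.
\end{lemma}
\begin{proof}
We pull back $U_0=B_1(z_0)$, cutting at $v$ when necessary. Namely, let $U_j'$ be the component of $U_j\setminus\{v\}$ that contains $z_j$, and let $U_{j+1}=f^{-1}(U'_j)$. Put $d_j=\dist(z_j,\partial U_j)$ and $d'_j=\dist(z_j,\partial U_j')$.

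Since $f^j(U_j)\subset U_0$, we have $\nu(U_j)\le2\theta$, and so $d_j\le r(z_j)$. By (O2) the arcs $U_j$ have multiplicity at most $3$. In particular at most three of them contain $v$, so there are at most three cuts. For $j<k$ we have $\dist(z_j,v)\ge\delta r(v)$, whence
$$d_j\le r(z_j)\le r(v)+\dist(z_j,v)\le(1+1/\delta)\dist(z_j,v).$$
Thus $d_j'\ge d_j\,\delta/(1+\delta)$ at each cut.

The cuts divide the orbit into at most four blocks. On each block, an iterate $f^l\colon U_{j+l}\to U'_j$ is a diffeomorphism, and \eqref{eq-schwarz} with $m=3$ gives $Df^l(z_{j+l})\,d_{j+l}\ge d_j'/(2K)$. Multiplying these inequalities, we get $Df^k(z_k)\,d_k\ge c\,d_0$. Finally, $d_k\le r(z_k)$ and $d_0=r(z_0)$.
\end{proof}

We now prove the theorem. Follow the backward orbit of a point $z\in B_{1/2}(y)$ until the first time $k(z)\ge0$ at which it lies in $V\cup B_1(x)$. Up to that time the backward orbit is uniquely determined, and $k(z)<q$ by (O1). Let $E_k=\{z\in B_{1/2}(y)\mid k(z)=k\}$. By \eqref{eq-iter} and Lemma~\ref{lem-backward},
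$$\int_{f^{-k}(E_k)}r^t\,d\mu\ge c^t\int_{E_k}r^t\,d\mu .$$
The sets $f^{-k}(E_k)$ lie in $V\cup B_1(x)$, and they have multiplicity at most $3$ by (O2). Summing over $k$ and using that $r$ is $1$-Lipschitz, we obtain
$$r(y)^t\mu(B_{1/2}(y))\le C\bigl(r(v)^t\mu(V)+r(x)^t\mu(B_1(x))\bigr).$$
By Lemma~\ref{lem-forward} and \eqref{eq-iter}, $r(v)^t\mu(V)\le C_0^t\,r(x)^t\mu(B_3(x))$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{th-main}}
For each large $n$, take the points $x_i$ and the number $Z$ from Lemma~\ref{lem-select}, and set
$$\lambda_n=\frac1Z\sum_ir(x_i)^{-t}\,\delta_{x_i}.$$
By Lemma~\ref{lem-select} and Theorem~\ref{th-mass}, every $s$-measure $\mu$ satisfies
\begin{equation}\label{eq-lower}
\mu(B_3(x_i))\ge c\,\lambda_n(\{x_i\})\qquad\text{for all }i,
\end{equation}
where $c>0$ does not depend on $n$ or $\mu$.

The circle can be cut into $\lfloor1/(3\theta)\rfloor$ arcs of $\nu$-measure at least $3\theta$. Looking at the shortest of them, we see that $\min r\to0$ as $n\to\infty$. Hence $Z\to\infty$. For fixed $\eps>0$, at most $1/\eps$ of the points $x_i$ have $r(x_i)\ge\eps$, so their total $\lambda_n$-mass is at most $\eps^{-1-t}/Z\to0$. Since the balls in \eqref{eq-lower} are disjoint, it follows that
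$$\int\phi\,d\mu\ge c\int\phi\,d\lambda_n-o(1)\qquad\text{for every continuous }\phi\ge0 .$$
Fix a weak limit point $\lambda$ of the sequence $\lambda_n$. Then $\mu\ge c\lambda$ for every $s$-measure $\mu$. In particular, no two $s$-measures are mutually singular.

Suppose that $\mu_1\ne\mu_2$ are $s$-measures, and let $\mu_1-\mu_2=\sigma^+-\sigma^-$ be the Jordan decomposition. Both $\sigma^+$ and $\sigma^-$ are non-zero. If a measure $\sigma$ is carried by a set $S$, then $L^*\sigma$ is carried by $f^{-1}(S)$. So $L^*\sigma^+$ and $L^*\sigma^-$ are mutually singular positive measures with difference $\mu_1-\mu_2$. Hence $L^*\sigma^\pm=\sigma^\pm$. After normalization, $\sigma^\pm$ are mutually singular $s$-measures, which is a contradiction. Existence is Theorem~\ref{th-exist}. \qed

\section{Maps with several automorphic measures}

In this section we prove Theorem~\ref{th-examples}. All the measures will be purely atomic. A purely atomic probability measure $\mu$ is an $s$-measure of a homeomorphism $f$ exactly when
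\begin{equation}\label{eq-atoms}
\mu(\{x\})=f'(x)^t\,\mu(\{f(x)\})\qquad\text{for all }x .
\end{equation}

\subsection{A $C^\infty$ map with one critical point}
Write $\|x\|=\dist(x,\bbZ)$. Assume that for some $\gamma>0$,
\begin{equation}\label{eq-dioph}
\|j\alpha\|\ge\frac{\gamma}{j\log^2(j+1)}\qquad\text{for all }j\ge1 .
\end{equation}
This holds for almost every $\alpha$, and for every $\alpha$ of bounded type. It gives $q_{m+1}\le\gamma^{-1}q_m\log^2(q_m+1)$. So every orbit of $R$ enters every arc of small length $\eps$ within time $C\eps^{-1}\log^2(1/\eps)$, both forward and backward.

The map will be a limit of smooth conjugates of $R$, in the spirit of Anosov and Katok \cite{AK}. The successive changes of coordinate will commute with $R$ exactly, except near the point $c=-\alpha$, where the previous steps have already made the map very flat.

\smallskip
\emph{Step 1: pieces of orbits.} Put $\eps_n=e^{-n^2}$, $z_1=0$, and $z_p=1/p$ for $p\ge2$. For $n\ge3$ and $p\le n$, let $b_n^p$ be the least $j\ge1$ with $\|z_p+j\alpha\|\le\eps_{n-2}/4$. For $p\ge2$, let $a_n^p$ be the greatest $j\le-1$ with the same property, and let $a_n^1=0$. Define
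$$\Sigma_n=\{z_p+j\alpha\mid 1\le p\le n,\ a_n^p\le j<b_n^p\}.$$
These finite sets increase with $n$. Their union $\Sigma$ consists of the forward orbit of $0$ and the full orbits of the points $z_p$, $p\ge2$. These orbits are pairwise disjoint and do not contain $c$.

We have $|a_n^p|,b_n^p\le Cn^4/\eps_{n-2}$. Also $\|z_p-z_{p'}+j\alpha\|\ge\|pp'j\alpha\|/(pp')$, and $\|z_p-z_{p'}\|\ge n^{-2}$ for $p\ne p'$. By \eqref{eq-dioph}, distinct points of $R^{-1}\Sigma_n\cup\Sigma_n\cup R\Sigma_n$ are therefore at least $\eps_{n-2}/(Cn^{12})$ apart. So there is $n_0\ge3$ such that
\begin{equation}\label{eq-sep}
R^{-1}\Sigma_n\cup\Sigma_n\cup R\Sigma_n\ \text{ is $10\eps_{n-1}$-separated for }n\ge n_0 .
\end{equation}

\smallskip
\emph{Step 2: the conjugacy.} Fix a $C^\infty$ function $\chi$ supported in $(-1,1)$, with $\chi'\le1$ and $\chi(x)=x$ for $|x|\le1/2$. For $n\ge n_0$ put
$$K_n=e^{n^3},\qquad\kappa_n(x)=x-(1-K_n^{-1})\,\eps_n\,\chi(x/\eps_n),\qquad\omega_n=\prod_{m=n_0}^nK_m^{-1}.$$
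Then $K_n^{-1}\le\kappa_n'\le C$, and $\kappa_n(x)=x/K_n$ for $|x|\le\eps_n/2$. Define a circle diffeomorphism $k_n$ by $k_n(y+x)=y+\kappa_n(x)$ for $y\in\Sigma_n$ and $|x|\le\eps_n$, and by $k_n=\id$ elsewhere. Let
$$h_n=k_{n_0}\circ\dots\circ k_n,\qquad f_n=h_n\circ R\circ h_n^{-1}.$$
We have $|h_n-h_{n-1}|\le2C^n\eps_n$ and $|h_n^{-1}-h_{n-1}^{-1}|\le2\eps_n$. So $h_n$ converges to a homeomorphism $h$, and $f_n$ converges uniformly to $f=h\circ R\circ h^{-1}$.

\smallskip
\emph{Step 3: smoothness.} Let $n\ge n_0+2$ and $g_n=k_n\circ R\circ k_n^{-1}$, so that $f_n=h_{n-1}\circ g_n\circ h_{n-1}^{-1}$. The map $g_n$ equals $R$ except in the $\eps_n$-neighborhoods of the points $y$ for which exactly one of $y$ and $y+\alpha$ lies in $\Sigma_n$. There it has the form $g_n(y+x)=y+\alpha+\kappa_n^{\pm1}(x)$. By the choice of $a_n^p$ and $b_n^p$, such points satisfy $\|y-c\|\le\eps_{n-2}/4$. Hence $g_n=R$ outside $J_n=B(c,\eps_{n-2}/2)$, and $g_n(J_n)=R(J_n)=B(0,\eps_{n-2}/2)$.

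Since $c\in R^{-1}\Sigma_m\setminus\Sigma_m$, property \eqref{eq-sep} shows that $k_m=\id$ on $B(c,9\eps_{m-1})$. Thus $h_{n-1}=\id$ on $J_n$. The map $k_{n-1}$ preserves $R(J_n)$ and equals $\kappa_{n-1}$ there, while $h_{n-2}(x)=\omega_{n-2}\,x$ on $R(J_n)$. It follows that $f_n=f_{n-1}$ outside $J_n$, and
$$f_n-f_{n-1}=\omega_{n-2}\,(\kappa_{n-1}\circ g_n-\kappa_{n-1}\circ R)\qquad\text{on }J_n .$$
The derivatives of $\kappa_{n-1}$ and $\kappa_n^{\pm1}$ of order at most $l$ are bounded by a power of $K_n/\eps_n$ whose exponent depends only on $l$. So
$$\|f_n-f_{n-1}\|_{C^l}\le\exp(-n^4/4+C_ln^3),$$
and $f_n\to f$ in $C^\infty$. Near any point other than $c$ we have $f=f_n$ for large $n$, so $f'>0$ there. Also $f'(c)=\lim f_n'(c)=\lim\omega_n=0$. Thus $c=h(c)$ is the only critical point of $f$.

\smallskip
\emph{Step 4: the measures.} If $y\in\Sigma_{m+1}$, then $k_{m+1}(y)=y$ and $k'_{m+1}(y)=1/K_{m+1}$. So for $y\in\Sigma$, the number $H(y)=h_m'(y)/\omega_m$ is the same for all $m\ge n_0$ with $y\in\Sigma_{m+1}$, and $h(y)=h_m(y)$ for these $m$. Differentiating $f_m\circ h_m=h_m\circ R$ and letting $m\to\infty$, we get
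\begin{equation}\label{eq-H}
f'(h(y))=\frac{H(y+\alpha)}{H(y)}\qquad\text{for }y\in\Sigma .
\end{equation}
Let $y\in\Sigma_n\setminus\Sigma_{n-1}$ with $n\ge n_0+2$. By \eqref{eq-sep}, $k_{n-1}=\id$ near $y$. Since $h'_{n-2}\ge\omega_{n-2}$ everywhere,
$$H(y)=\frac{h_{n-2}'(y)}{\omega_{n-1}}\ge K_{n-1}=e^{(n-1)^3}.$$
As $\#\Sigma_n\le Cn^5e^{n^2}$, the series $\sum_{y\in\Sigma}H(y)^s$ converges for every $s<0$.

For $p\ge1$, let $\mu_p$ be the normalization of $\sum H(y)^s\delta_{h(y)}$, where the sum is over the points of $\Sigma$ in the orbit of $z_p$. By \eqref{eq-H} and $f'(c)=0$, each $\mu_p$ satisfies \eqref{eq-atoms}. These measures are mutually singular, which proves Theorem~\ref{th-examples}(1). \qed

\subsection{Two critical points with the convexity condition}\label{sec-two}
We first construct a homeomorphism $g$ of type (B) whose derivative grows exponentially along the orbit of the critical value. We then pass to a double cover.

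Let $\beta=2\alpha$. In this subsection $p_m/q_m$ are the convergents of $\beta$. For almost every $\alpha$, the ratios $q_{m+1}/q_m$ are unbounded along even $m$ and along odd $m$. So we can choose indices $m_j$, $j\ge2$, such that $q_{m_j}\beta-p_{m_j}$ has sign $(-1)^{j+1}$, and such that the numbers $Q_j=q_{m_j}$ and $Q_j'=q_{m_j+1}$ satisfy
$$Q_j\ge j+2,\qquad Q_j'\ge100\cdot2^jQ_j,\qquad Q_{j+1}\ge2Q_j' .$$
Let $E_j$ be the closed interval between $0$ and $(-1)^j2^{-j}$, let $S_j=2^{Q_j+j+2}$, and put
$$u(x)=1+\sum_{j\,:\,x\in E_j}S_j\,(2^{-j}-|x|),\qquad0<|x|\le1/2 .$$
This function is convex on the circle minus $0$, and tends to infinity at $0$. Let $g$ be a $C^1$ circle homeomorphism with $g'=\Lambda u^{-2}$, where $1/\Lambda=\int u^{-2}$, and choose $g(0)$ so that $\rho(g)=\beta$.

We have $\int_{E_j}u^{-2}\le1/S_j$, and $u=1$ outside $E_2\cup E_3=[-1/8,1/4]$. Hence $4/3\le\Lambda\le2$, and
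\begin{equation}\label{eq-small}
|g^k(E_j)|\le2^k/S_j\qquad\text{for }k\ge1 .
\end{equation}

Let $I_j$ be the closest return arc between $0$ and $g^{Q_j}(0)$. It lies on the same side of $0$ as $E_{j+1}$. Any $2Q_j'$ consecutive images of $I_j$ cover the circle, and any $Q_j'$ consecutive images have disjoint interiors. By \eqref{eq-small}, the arcs $g^k(E_{j+1})$, $1\le k\le2Q_j'$, have total length less than $1$. So $I_j\not\subset E_{j+1}$, and
$$|I_j|>2^{-j-1}>|g^{Q_j}(E_j)| .$$
The arc $g^{-Q_j}(I_j)$ has $0$ as an endpoint and lies on the same side of it as $E_j$. By the last inequality, it strictly contains $E_j$. Therefore successive visits of an orbit to $E_j$ are at least $Q_j'$ steps apart. As $0\in E_j$, at most $k/Q_j'$ of the points $g(0),\dots,g^k(0)$ lie in $E_j$.

Now $\log u(x)\le\sum_{j:x\in E_j}\log(1+S_j)$ and $\log(1+S_j)\le2Q_j$. Hence
$$\log Dg^k(g(0))\ge k\Bigl(\log\frac43-\sum_{j\ge2}\frac{4Q_j}{Q_j'}\Bigr)\ge\frac k4 .$$
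So for every $s<0$ the measure $\sum_{k\ge0}Dg^k(g(0))^s\,\delta_{g^{k+1}(0)}$ is finite, and its normalization satisfies \eqref{eq-atoms}. By Theorem~\ref{th-main}, this is the only $s$-measure of $g$.

Finally, let $G$ be the lift of $g$ with translation number $2\alpha$, and let $f$ be the circle map with lift $G(2x)/2$. Then $\rho(f)=\alpha$ and $f'(x)=g'(2x)$. The critical points of $f$ are $0$ and $1/2$, and $(f')^{-1/2}$ is convex between them. Their orbits are disjoint, because $g$ has no periodic points. At both critical values $Df^k\ge e^{k/4}$, so each of the two forward orbits carries an $s$-measure. This proves Theorem~\ref{th-examples}(2). \qed

\section{$(-1)$-measures and irrational Arnold tongues}\label{sec-tongues}

Fix an irrational $\alpha$. Let $\mathcal U_\alpha$ be the set of $C^1$ circle homeomorphisms $f$ with $\rho(f)=\alpha$ that have a unique $(-1)$-measure $\mu_f$. For $f\in\mathcal U_\alpha$ put
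$$\ell_f(w)=\int w\circ f^{-1}\,d\mu_f .$$
Recall that the rotation number is strictly monotone at irrational values \cite[Sec.~11.1]{KH}. So if $f+w$ is a homeomorphism, there is a unique number $\tau(w)$ such that the lifts of $f+w+\tau(w)$ and $f$ have the same translation number. It satisfies $|\tau(w)|\le\|w\|_{C^0}$.

The following theorem extends the differentiability results of \cite{DY} for $C^2$ diffeomorphisms and of \cite{GY24} for multicritical maps in the $C^3$ norm. The proof is by duality; a similar argument was used for $s=1$ in \cite{NT,FGN}.

\begin{theorem}\label{th-tangent}
Let $f\in\mathcal U_\alpha$. As $\|w\|_{C^1}\to0$ with $f+w$ a homeomorphism,
$$\tau(w)=-\ell_f(w)+o(\|w\|_{C^1}).$$
The map $f\mapsto\ell_f$ is continuous from $\mathcal U_\alpha$ with the $C^1$ topology to the dual of $C^1$ with the operator norm.
\end{theorem}
\begin{proof}
For a probability measure $m$, the measure $f_*m$ is a $(-1)$-measure if and only if
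\begin{equation}\label{eq-dual}
\int(f'\xi-\xi\circ f)\,dm=0\qquad\text{for all }\xi\in C^1 .
\end{equation}
So $\ell_f$ is integration against the only probability measure that satisfies \eqref{eq-dual}.

Since $\ell_f(1)=1$, it suffices to prove that $\ell_f(g-f)=o(\|g-f\|_{C^1})$ for homeomorphisms $g$ with the same translation number as $f$. Suppose that this fails along a sequence $g_n=f+\eps_nw_n$, where $\eps_n\to0^+$ and $\|w_n\|_{C^1}=1$. Passing to a subsequence, we may assume that $w_n\to w$ uniformly and $\ell_f(w)\ne0$. Let $\ell_f(w)>0$; the other case is symmetric.

There is $\xi\in C^1$ such that $w+f'\xi-\xi\circ f>0$ everywhere. Otherwise the Hahn--Banach theorem would separate the affine space of these functions from the open cone of positive continuous functions. This would give a probability measure $m$ satisfying \eqref{eq-dual} with $\int w\,dm\le0$, contrary to $\ell_f(w)>0$.

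For large $n$, the map $h_n=\id+\eps_n\xi$ is a diffeomorphism, and uniformly on the circle
$$g_n\circ h_n-h_n\circ f=\eps_n\bigl(w+f'\xi-\xi\circ f+o(1)\bigr)>0 .$$
Thus $h_n^{-1}\circ g_n\circ h_n>f$. So the translation number of $g_n$ exceeds that of $f$, which is a contradiction.

If $f_n\to f$ in $\mathcal U_\alpha$, then every weak limit point of the measures representing $\ell_{f_n}$ satisfies \eqref{eq-dual}. Hence $\ell_{f_n}\to\ell_f$ pointwise on $C^0$. The convergence is uniform on the unit ball of $C^1$, which is precompact in $C^0$.
\end{proof}

Conditions (A) and (B) are unchanged when a constant is added to $f$. So Theorems~\ref{th-main} and \ref{th-tangent} give the following.

\begin{corollary}
Let $\lambda\mapsto f_\lambda$, $\lambda\in[0,1]$, be a $C^1$ curve in the space of $C^1$ circle maps. Suppose that each $f_\lambda$ is a homeomorphism satisfying {\rm(A)} or {\rm(B)}. Then for every irrational $\alpha$, the Arnold tongue $\{(a,\lambda)\mid\rho(f_\lambda+a)=\alpha\}$ is the graph of a $C^1$ function $a\colon[0,1]\to\bbR/\bbZ$, and
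$$a'(\lambda)=-\ell_{f_\lambda+a(\lambda)}\Bigl(\frac{\partial f_\lambda}{\partial\lambda}\Bigr).$$
\end{corollary}

For example, this applies to $f_\lambda=(1-\lambda)\id+\lambda f$, where $f$ is a $C^3$ homeomorphism with one critical point, flat or not, near which the Schwarzian derivative is non-positive.

\end{document}
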